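\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RT}{\mathtt{RT}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\Val}{\mathtt{Val}}
\newcommand{\Cr}{\mathtt{Cr}}
\newcommand{\eps}{\epsilon}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}

\title{Sharp Error Terms for Mean-Payoff Poorman-Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a poorman-bidding game, two players with limited budgets repeatedly compete in an auction for moving a token on a graph, and the winning bid is lost to the bank. Avni, Henzinger, and Ibsen-Jensen proved that on a strongly-connected graph, a share $r$ of the money is worth the same mean payoff $f(r)$ as moving with probability $r$ in every round. We determine how accurate this equivalence is, in every strongly-connected game. With share $r+\eps$, the largest amount by which the accumulated reward ever falls behind $n f(r)$ under optimal play is $\kappa/\eps+\kappa'\ln(1/\eps)+O(1)$. The constant $\kappa$ is a variance divided by a drift, both taken in the random-turn game. With share exactly $r$, the value of the $n$-round game is $nf(r)+c(r)\ln n+O(1)$ for all but finitely many $r$, where $c$ is piecewise rational. The error has order $\sqrt n$ precisely when $f$ has a corner at $r$, and we identify the constant. At all other ratios it is $O(n^{1/6})$, and the exponent $1/6$ is optimal.
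\end{abstract}

\section{Introduction}
A game on a weighted graph models an ongoing interaction between two opponents, Max and Min. They move a token along the edges, and Min pays Max the weight of each vertex that it visits. The sum of the first $n$ weights is the {\em energy} after $n$ rounds, and the long-run average is the {\em mean payoff}. In {\em bidding games}, due to Lazarus et al.~\cite{LLPU96,LLPSU99}, each move is sold in an auction. Under the {\em poorman} rule, the higher bidder moves and the bid leaves the game. What matters about the budgets is then Max's share of their sum, which is called the {\em ratio}.

The basic result on these games compares them with {\em random-turn games}~\cite{PSSW07}. Let $f(p)$ be the mean-payoff value of the game in which there is no money, and a coin gives each move to Max with probability $p$. Avni, Henzinger, and Ibsen-Jensen~\cite{AHI18} proved that if the graph is strongly connected, then the mean-payoff value of the poorman game with ratio $r$ is $f(r)$.

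This result fixes the linear term of the energy and leaves open what a player is owed at any finite time. We ask two questions about the lower-order terms. First, suppose that Max has ratio $r+\eps$ and the game lasts forever. How far behind $nf(r)$ can Min push the energy? We call this quantity the {\em credit} that Max needs. Second, suppose that Max has ratio exactly $r$ and the game lasts $n$ rounds. How far is its value from $nf(r)$? In the random-turn game, the answer to the second question is $O(1)$.

The strategy of~\cite{AHI18} shows that a credit of $O(1/\eps)$ suffices, and an $O(\sqrt n)$ bound for the second question can be derived from it. To our knowledge nothing sharper was known for general strongly-connected games. An exact formula for the credit is known for one game with two vertices~\cite{LLPSU99}.

\begin{example}\label{ex:two}
An ad slot is auctioned every day, and an advertiser makes a sale whenever his ad is shown on two consecutive days. The game has vertices $u_0,u_1,u_2$ with weights $0,0,1$, and $u_i$ has edges to $u_0$ and to $u_{\min(i+1,2)}$. Here $f(p)=p^2$. Our results show that with ratio $r$, the number of sales he can secure in $n$ days is
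\[
r^2n+\tfrac14(1-r)^2\ln n+O(1).
\]
So the auction is better for him than the coin, by an unbounded amount. If his ratio is $\frac12+\eps$ and he aims for one sale per four days indefinitely, then the credit he needs is
\[
\frac{5}{16\eps}-\frac{7}{40}\ln\frac1\eps+O(1).
\]
The constants are computed in Examples~\ref{ex:credit} and~\ref{ex:log}.\qed
\end{example}

We answer the first question up to an additive constant, for every strongly-connected game and every $r\in(0,1)$. The credit is $\kappa/\eps+\kappa'\ln(1/\eps)+O(1)$, and we construct strategies for both players that attain it (Theorem~\ref{thm:credit}). In the simplest case, the random-turn game has unique optimal positional strategies, and they induce a single recurrent class. Then $\kappa=\sigma^2/f'(r)$, where $\sigma^2$ is the asymptotic variance of the energy. Thus the fluctuations of the random-turn game determine a worst-case quantity of the deterministic game.

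The answer to the second question depends on the ratio. The $n$-round value minus $nf(r)$ is
\begin{itemize}
\item $c(r)\ln n+O(1)$, for all but finitely many $r$ (Theorem~\ref{thm:log});
\item $(\gamma+o(1))\sqrt n$ with $\gamma\neq0$, if $f$ is not differentiable at $r$ (Theorem~\ref{thm:sqrt});
\item $O(n^{1/6})$, whenever $f$ is differentiable at $r$ (Theorem~\ref{thm:sixth}).
\end{itemize}
The first two items suggest that the error is logarithmic whenever $f$ is differentiable. This is false: we construct a game in which $f$ is differentiable at $1/3$ and the error there has order $n^{1/6}$ (Theorem~\ref{thm:tight}).

The proofs guess the value as a function of the ratio and check the guess over a single round. The check is a Taylor expansion around the optimality equation of the random-turn game. The main obstacle is that this equation may have many solutions, and strategies that are equally good in the random-turn game need not be equally good in the bidding game. We resolve this with {\em refined potentials}, which break ties using rewards that depend on the potential itself. For this reason we need no uniqueness or ergodicity assumption.

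\paragraph*{Related work}
Mean-payoff bidding games were first solved under Richman bidding, where the winner pays the loser~\cite{AHC19}. After~\cite{AHI18}, the connection with random-turn games was carried over to taxman bidding~\cite{AHZ19}, all-pay bidding~\cite{AJZ21}, and partially observable budgets~\cite{AJZ23}. More recent work treats energy objectives with discrete bids~\cite{AS25}, arenas that mix bidding with turn-based moves~\cite{AH+26}, and the play produced by two optimal Richman strategies~\cite{AAE26}. As far as we know, none of these papers determines lower-order terms for poorman bidding.

Several of our tools are borrowed. Bids that make a player indifferent to winning, and slush funds, appear in~\cite{LLPSU99}. Bidding in proportion to the {\em strength} of a vertex is the idea of~\cite{AHI18}, and Section~\ref{sec:warm} is a short version of their construction. Our existence proof for refined potentials adapts expansions in the discount rate~\cite{Bla62} and strategy improvement~\cite{HK66}. Variance as a secondary criterion for Markov decision processes goes back to~\cite{Man71}. The proof of Theorem~\ref{thm:sqrt} uses the convergence method of~\cite{BS91} with perturbed test functions~\cite{Eva89}. The exponent $1/6$ reflects the cube-root law for small switching costs, which is familiar in economics~\cite{Dix91}.

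\section{Preliminaries}
Throughout, $\G=\langle V,E,w\rangle$ is a finite strongly-connected directed graph with weights $w:V\to\Real$, and $N(v)\neq\emptyset$ is the set of successors of $v$. For a path $v_0,v_1,\ldots$ we write $E_n=\sum_{i<n}w(v_i)$ for its energy after $n$ rounds. If all cycles have the same mean weight $m$, then $E_n-nm$ is bounded uniformly over all paths and there is nothing to study. We therefore assume that $\G$ has two cycles with different means.

\paragraph{Bids and ratios}
In each round the players bid simultaneously, within their budgets. The higher bidder pays the bank and moves the token to a successor. A strategy maps the history to a bid and a successor. We say that a strategy {\em ensures} a property if the property holds against every opponent and however ties are resolved.

Let $\rho$ be Max's current ratio. By {\em bidding $\beta$}, for $\beta\ge0$, we mean bidding the fraction $\beta/(1+\beta)$ of the current sum of budgets. If this amount is paid by Max or by Min, then the ratio becomes, respectively,
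\begin{equation}\label{eq:update}
\rho\dn=\rho-(1-\rho)\beta\qquad\text{or}\qquad\rho\up=\rho+\rho\beta .
\end{equation}
Max can afford the bid if $\rho\dn\ge0$, and Min can if $\rho\up\le1$. A player who bids $\beta$ and loses makes the opponent pay at least this amount. Both expressions in~\eqref{eq:update} increase with $\rho$. Hence Max may choose his bids according to a {\em virtual} ratio that is updated by~\eqref{eq:update}: if it starts as a lower bound on the real ratio, it remains one. Min may do the same with an upper bound.

\paragraph{Random-turn games}
In $\RT^p(\G)$, each move is given independently to Max with probability $p$ and to Min otherwise. Let $f(p)=\MP(\RT^p(\G))$ be its mean-payoff value. For a function $h$ on $V$, put
\[
h^+(v)=\max_{u\in N(v)}h(u),\qquad h^-(v)=\min_{u\in N(v)}h(u),\qquad S(v)=h^+(v)-h^-(v).
\]
We call $S(v)$ the {\em strength} of $v$; it differs from the strength in~\cite{AHI18} by a constant factor. We write $v^+$ and $v^-$ for successors that attain the maximum and the minimum. For real-valued $h$, let
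\[
D_ph(v)=w(v)+p\,h^+(v)+(1-p)\,h^-(v)-h(v).
\]
If Max always moves to $v^+$, then $E_n+h(v_n)$ grows in expectation by at least $\min_vD_ph(v)$ per round, and dually for Min. Therefore
\begin{equation}\label{eq:D}
\min_v D_ph(v)\le f(p)\le\max_v D_ph(v).
\end{equation}
A {\em potential} for $p\in(0,1)$ is a function $h$ for which $D_ph$ is constant, and thus equal to $f(p)$. Potentials are known to exist; this is also the case $d=0$ of Lemma~\ref{lem:exist}. Every potential has a vertex of positive strength, since otherwise all cycles would have mean $f(p)$.

Let $W=\max_v|w(v)|$ and $\Lambda=2^{|V|+1}W$. Every potential satisfies $\max h-\min h\le\Lambda$. Indeed, if $p\ge\frac12$ and $\min h=0$, then $h(u)\le2h(v)+4W$ for each edge $\langle v,u\rangle$, and we follow shortest paths from a minimizer. The case $p\le\frac12$ is dual. By~\eqref{eq:D}, it follows that $f$ is $\Lambda$-Lipschitz.

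\begin{definition}({\bf Credit})
For $0<r<r+\eps<1$, the {\em credit} $\Cr(v,r,\eps)$ is the infimum of all $k$ such that Max, starting at $v$ with ratio $r+\eps$, can ensure that $E_n\ge nf(r)-k$ for all $n\ge0$.
\end{definition}

\begin{definition}({\bf $n$-round values})
Starting at $v$ with ratio $\rho$, let $\Val_n(v,\rho)$ be the supremum of the lower bounds on $E_n$ that Max can ensure, and let $\Val'_n(v,\rho)$ be the infimum of the upper bounds that Min can ensure.
\end{definition}

Both functions are nondecreasing in $\rho$, and $\Val_n\le\Val'_n$. Negating the weights and exchanging the players interchanges them, and we refer to this as {\em duality}. Our analysis of $\Val_n$ uses only Lemmas~\ref{lem:uniform} and~\ref{lem:sandwich}, which hold for $\Val_n'$ too. So our expansions hold for both functions, and consequently under every tie-breaking rule. Constants in $O(\cdot)$ may depend on $\G$ and on the ratio $r$ under study.

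\section{Potentials and Bids}

\subsection{Warm up: a uniform bound}\label{sec:warm}
We start with a quantitative form of the theorem of~\cite{AHI18}, and include a proof for completeness. Later we apply it whenever the ratio has moved far from $r$.

\begin{lemma}\label{lem:crude}
Let $0<p<p+\eps\le1$. With ratio at least $p+\eps$, Max can ensure $E_n\ge nf(p)-\Lambda\big(\frac1{4\eps}+2\big)$ for all $n$.
\end{lemma}
\begin{proof}
Take a potential $h$ for $p$, and let $\theta(x)=p+p(1-p)/x$. Max keeps a number $x>0$, initially $x_0=p(1-p)/\eps+1$, such that his ratio exceeds $\theta(x)$. This invariant implies $\theta(x)<1$, that is, $x>p$.

At a vertex $v$, let $s=S(v)/\Lambda\in[0,1]$ and $\theta=\theta(x)$. Max bids the $\beta$ that satisfies $\theta-(1-\theta)\beta=\theta(x+(1-p)s)$. If he wins, he moves to $v^+$ and adds $(1-p)s$ to $x$, which preserves the invariant. If he loses, he subtracts $ps$ from $x$. We then need $\theta+\theta\beta\ge\theta(x-ps)$. This is trivial for $s=0$, and otherwise it reduces to
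\[
\theta(1-p)(x-ps)\ \ge\ (1-\theta)\,p\,(x+(1-p)s).
\]
The left side minus the right side is $p(1-p)(1-s)\ge0$.

Since $D_ph=f(p)$, the quantity $E_n-nf(p)+h(v_n)$ changes by $(1-p)S(v)$ after a win and by at least $-pS(v)$ after a loss. Its total change is thus at least $\Lambda(x-x_0)\ge-\Lambda x_0$. Hence $E_n-nf(p)\ge-\Lambda(x_0+1)$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For all $v$, $n$, and $\rho\in(0,1)$, both $\Val_n(v,\rho)$ and $\Val'_n(v,\rho)$ are within $\Lambda(\sqrt n+2)$ of $nf(\rho)$.
\end{lemma}
\begin{proof}
By duality it is enough to bound $\Val_n$ from below, for $n\geq 1$. Let $\eps=1/(2\sqrt n)$. If $\rho>\eps$, use Lemma~\ref{lem:crude} with $p=\rho-\eps$, and $f(p)\ge f(\rho)-\Lambda\eps$. If $\rho\le\eps$, a potential for $\rho$ shows that every path has $E_n\ge nf(\rho)-n\rho\Lambda-\Lambda$.
\end{proof}

\subsection{Refined potentials}
Let $\KK$ be an ordered field containing $\Real$, and let $p\in\KK$ with $0<p<1$. We use $\KK=\Real$ everywhere except in Section~\ref{sec:log}. Order $\KK^{d+1}$ lexicographically, and call its coordinates $0,\ldots,d$ {\em levels}. For $h=(h_0,\ldots,h_d):V\to\KK^{d+1}$, define $h^+$, $h^-$, $v^+$, $v^-$, and $S=(S_0,\ldots,S_d)$ as before, using this order.

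\begin{definition}({\bf Refined potentials})
Let $R_i:\KK^i\to\KK$, for $1\le i\le d$, be arbitrary functions, which we call {\em rewards}. Put $R(v,S)=\big(w(v),R_1(S_0),\ldots,R_d(S_0,\ldots,S_{d-1})\big)$. A {\em refined potential} with {\em value} $\lambda\in\KK^{d+1}$ is a function $h:V\to\KK^{d+1}$ such that for all $v$,
\begin{equation}\label{eq:refined}
\lambda+h(v)=p\,h^+(v)+(1-p)\,h^-(v)+R(v,S(v)).
\end{equation}
\end{definition}

Deleting the last level of a refined potential leaves a refined potential. In particular, for $\KK=\Real$ the function $h_0$ is a potential and $\lambda_0=f(p)$.

\begin{lemma}\label{lem:exist}
For every choice of rewards, a refined potential exists and its value is unique.
\end{lemma}
\begin{proof}
Consider formal Laurent series $x=\sum_jx[j]\alpha^j$ with coefficients in $\KK^{d+1}$. Order them lexicographically, first by increasing power of $\alpha$ and then by level. Let
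\[
F_v(x,y)=px+(1-p)y+R\big(v,(x-y)[0]\big),
\]
where the last term is a constant series. Clearly $F_v(x+z,y+z)=F_v(x,y)+z$. Moreover, $F_v$ is strictly increasing in each argument. Indeed, if we add $z>0$ to one argument, then the last term changes only at positions strictly after the leading position of $z$.

For fixed choices of successors $\sigma,\tau:V\to V$, the system
\[
(1+\alpha)u(v)=F_v\big(u(\sigma(v)),u(\tau(v))\big),\qquad v\in V,
\]
has a solution. We find it one level at a time. At each level the system is linear, with matrix $(1+\alpha)I-P$ for a stochastic matrix $P$, and this matrix is invertible over the field of Laurent series.

We also have a comparison principle. Let $\mathcal F$ be a monotone operator that commutes with adding the same series at all vertices. Suppose $(1+\alpha)u\le\mathcal Fu$ and $(1+\alpha)\tilde u\ge\mathcal F\tilde u$. Then $m=\max_v(u(v)-\tilde u(v))$ satisfies $(1+\alpha)m\le m$, so $m\le0$.

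Now apply strategy improvement. Fix $\sigma$. If some $\tau(v)$ does not minimize $u$ on $N(v)$, replace it by a minimizer. By comparison, the new solution is at most the old one, and the two differ. As there are finitely many $\tau$, we reach a solution of $(1+\alpha)u(v)=F_v(u(\sigma(v)),u^-(v))$. Improving $\sigma$ in these systems in the same way, we reach a solution of
\[
(1+\alpha)u(v)=F_v\big(u^+(v),u^-(v)\big).
\]
We claim that for $j<0$, the coefficient $g(v)=u(v)[j]$ does not depend on $v$. Assume this for all smaller powers, and let $z$ be the common coefficient of $\alpha^{j-1}$. Then $z+g=pg^++(1-p)g^-$. Evaluating at a maximizer and at a minimizer of $g$ gives $z=0$. So all successors of a maximizer are maximizers, and $g$ is constant by strong connectivity. Given the claim, the coefficients of $\alpha^0$ yield~\eqref{eq:refined} with $\lambda=u[-1]$ and $h=u[0]$.

For uniqueness, let $h$ and $\tilde h$ be refined potentials for rewards $R$ and $\tilde R$, with values $\lambda$ and $\tilde\lambda$. Let $v$ maximize $h-\tilde h$, and let $m$ be the maximum. Then $\lambda+h(v)\le F_v(\tilde h^+(v),\tilde h^-(v))+m$, which gives
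\begin{equation}\label{eq:compare}
\lambda\le\tilde\lambda+R(v,\tilde S(v))-\tilde R(v,\tilde S(v)).
\end{equation}
For $R=\tilde R$, this inequality and its mirror image give $\lambda=\tilde\lambda$.
\end{proof}

Next we show how the value reacts to a change in the last reward. Fix $r\in(0,1)$ and let $q=r(1-r)$.

\begin{lemma}\label{lem:slopes}
Let $\KK=\Real$ and $p=r$, and suppose that $R_1,\ldots,R_d$ vanish at the origin. Add $aS_0+bqS_0^2$ to $R_d$. Then $\lambda_d$ is a continuous function of $(a,b)$, and at each point it equals one of finitely many affine functions $e+a\mu+b\sigma^2$ with $\mu,\sigma^2>0$. In particular, its difference quotients in $a$ and in $b$ lie between two positive constants.
\end{lemma}
\begin{proof}
By uniqueness, $\lambda_0,\ldots,\lambda_{d-1}$ do not depend on $(a,b)$. Continuity follows from~\eqref{eq:compare}, because $0\le S_0\le\Lambda$.

Take a refined potential. If $S(v)$ vanishes at all levels, then every successor can serve as $v^+$, and we choose one on a shortest path to the set $\{S_0>0\}$. Consider the Markov chain that moves from $v$ to $v^+$ with probability $r$ and to $v^-$ otherwise. Let $C$ be a recurrent class, with stationary distribution $\pi$.

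On $C$, level $i\geq 1$ of~\eqref{eq:refined} reads $\lambda_i+h_i(v)=rh_i(v^+)+(1-r)h_i(v^-)+R_i$, and level $0$ is the same with $w(v)$ in place of $R_i$. Given the lower levels, this equation determines $\lambda_i$ as the $\pi$-average of the reward, and it determines $h_i$ on $C$ up to a constant. By induction, $S_0,\ldots,S_{d-1}$ on $C$ depend only on the chain and on $C$, for which there are finitely many choices. Averaging level $d$ gives $\lambda_d=e+a\mu+b\sigma^2$, where $e$ is the $\pi$-average of the original $R_d$ and
\begin{equation}\label{eq:musigma}
\mu=\sum_{v\in C}\pi(v)S_0(v),\qquad\sigma^2=q\sum_{v\in C}\pi(v)S_0(v)^2 .
\end{equation}
Suppose that $S_0$ vanishes on $C$. Then, by induction on $i\ge1$, the reward at level $i$ vanishes on $C$, the function $h_i$ is constant on $C$, and $S_i$ vanishes on $C$. But then the moves $v^+$ lead from $C$ to the set $\{S_0>0\}$, which is impossible since $C$ is closed. Hence $\mu,\sigma^2>0$.
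\end{proof}

\begin{definition}({\bf The second-order value})
Let $H(a,b)$ be the value $\lambda_1$ for $p=r$, $d=1$, and $R_1=aS_0+bqS_0^2$.
\end{definition}

The function $H$ is positively homogeneous, and Lemma~\ref{lem:slopes} applies to it with $e=0$. Let $(h_0,h_1)$ be a refined potential for $(a,0)$. For small $\eta\geq 0$, the lexicographic optimizers $v^\pm$ also optimize $h_0+\eta h_1$. Therefore
\begin{equation}\label{eq:first}
D_{r+a\eta}(h_0+\eta h_1)=f(r)+\eta H(a,0)+O(\eta^2).
\end{equation}
By~\eqref{eq:D}, we get $f(r+x)=f(r)+H(x,0)+O(x^2)$. So $f$ has positive one-sided derivatives $f'(r-)$ and $f'(r+)$ everywhere in $(0,1)$, and it is strictly increasing.

\begin{remark}\label{rem:var}{\bf Drift and variance.}
In the Markov chain above, $E_n-nf(r)+h_0(v_n)$ is a martingale whose increment at $v$ has variance $qS_0(v)^2$. Thus $\sigma^2$ in~\eqref{eq:musigma} is $\lim_n\mathrm{Var}(E_n)/n$ for the chain on $C$. Suppose that $\RT^r(\G)$ has unique optimal positional strategies and that they induce one recurrent class. Then $H(a,b)=af'(r)+b\sigma^2$.
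\end{remark}

\subsection{Balanced bids}
Let $U(v,\rho)$ be a guess for what a position is worth. A bid $\beta$ is {\em balanced} for $U$ at $(v,\rho)$ if $\rho\dn,\rho\up\in(0,1)$ and
\[
\max_{u\in N(v)}U(u,\rho\dn)=\min_{u\in N(v)}U(u,\rho\up).
\]
Having chosen such a bid, we write $\T U(v,\rho)$ for $w(v)$ plus this common value.

Our guesses have the form $U(v,\rho)=\phi(\rho)+h(v,\rho)$, where $\phi$ is $C^2$ and steeply increasing, and $h$ is bounded and continuous. Since $\rho\up-\rho\dn=\beta$, a balanced bid satisfies
\begin{equation}\label{eq:balance}
\beta\,\phi'(\xi')=\phi(\rho\up)-\phi(\rho\dn)=h^+(v,\rho\dn)-h^-(v,\rho\up)
\end{equation}
for some $\xi'\in[\rho\dn,\rho\up]$. At $\beta=0$ the middle term is at most the right one. By the intermediate value theorem, a balanced bid is reached no later than when the middle term exceeds the oscillation of $h$. In each of our applications, this shows that a balanced bid exists and has size $O(1/\phi'(\rho))$.

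To compute the common value, we average its two expressions with weights $\rho$ and $1-\rho$. Since $\rho\,\rho\dn+(1-\rho)\rho\up=\rho$, the first derivative of $\phi$ cancels. For some $\xi\in[\rho\dn,\rho\up]$ we obtain
\begin{equation}\label{eq:step}
\T U(v,\rho)=\phi(\rho)+\tfrac12\rho(1-\rho)\beta^2\phi''(\xi)+w(v)+\rho\,h^+(v,\rho\dn)+(1-\rho)\,h^-(v,\rho\up).
\end{equation}
The last three terms are close to one round of $\RT^\rho(\G)$. We call the second term the {\em curvature term}.

\begin{lemma}\label{lem:sandwich}
If $0<\rho\dn\le\rho\up<1$, then $\Val_{n+1}(v,\rho)-w(v)$ lies between $\max_{u\in N(v)}\Val_n(u,\rho\dn)$ and $\min_{u\in N(v)}\Val_n(u,\rho\up)$. Consequently, if the bid is balanced for $U$ and $\Val_n\ge U+m$ on $N(v)\times\{\rho\dn,\rho\up\}$, then $\Val_{n+1}(v,\rho)\ge\T U(v,\rho)+m$, and likewise with both inequalities reversed. The same holds for $\Val'$.
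\end{lemma}
\begin{proof}
By bidding $\beta$, Max secures the smaller of the two numbers. Conversely, consider any strategy of Max. If it bids more than $\beta$, then Min can bid $0$, and the ratio drops to at most $\rho\dn$. Otherwise Min can match the bid. If she is awarded the tie, she moves the token and the ratio is at most $\rho\up$. So Max cannot ensure more than the larger number. The statement for $\Val'$ follows by duality.
\end{proof}

\section{Energy Poorman Games}
In this section we determine the credit in the infinite-duration game.

\begin{theorem}\label{thm:credit}
Let $r\in(0,1)$, and let $\kappa>0$ be the unique solution of $H(\kappa,-1)=0$. There is a constant $\kappa'$ such that for every vertex $v$, as $\eps\to0$,
\[
\Cr(v,r,\eps)=\frac\kappa\eps+\kappa'\ln\frac1\eps+O(1).
\]
Moreover, Min can ensure that $nf(r)-E_n\ge\kappa/\eps+\kappa'\ln(1/\eps)-O(1)$ for some $n$.
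\end{theorem}
\begin{proof}
Subtracting $f(r)$ from all weights, we assume $f(r)=0$. We write ratios as $\rho=r+x$.

\medskip\noindent{\bf The constants.}
For parameters $a_1,a_2,a_3$, consider the rewards
\begin{align*}
R_1&=S_0-a_1qS_0^2,\\
R_2&=S_1(1-3a_1qS_0)+a_1(2r-1)S_0^2(1-a_1qS_0)-\tfrac32a_2qS_0^2,\\
R_3&=-\tfrac74a_3qS_0^2.
\end{align*}
Take $a_1=1/\kappa$, so that $\lambda_1=H(1,-a_1)=0$. By Lemma~\ref{lem:slopes}, there is a unique $a_2$ for which $\lambda_2=0$. We set
\[
\kappa'=-a_2/a_1^2.
\]
For $a_3=0$ we have $\lambda_3=0$, so by the same lemma $\lambda_3$ has the sign of $-a_3$. Max will use $a_3=-1$ and Min will use $a_3=1$.

Let $(h_0,h_1,h_2,h_3)$ be a refined potential. For small $x>0$, define
\[
y(x)=a_1x^2+a_2x^3+a_3x^{7/2},\qquad h(v,x)=h_0(v)+xh_1(v)+x^2h_2(v)+x^{5/2}h_3(v).
\]
Let $\phi$ be a primitive of $1/y$, and let $U(v,x)=\phi(x)+h(v,x)$. Since $1/y=\kappa/x^2+\kappa'/x+O(x^{-1/2})$,
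\begin{equation}\label{eq:U}
U(v,x)=-\kappa/x-\kappa'\ln(1/x)+O(1).
\end{equation}

\medskip\noindent{\bf Claim:} $\T U(v,x)=U(v,x)+\lambda_3x^{5/2}+O(x^3)$.

\smallskip
For small $x$, the lexicographic optimizers $v^\pm$ optimize $h(\cdot,x)$. Write the balanced bid as $\beta=t\,y(x)$, where $t$ is bounded. We have $\phi''=-y'/y^2$, $\phi'''=(2y'^2-yy'')/y^3$, and $\phi''''=O(x^{-5})$. So for bounded $\tau$,
\[
\phi(x+\tau y)-\phi(x)=\tau-\tfrac12y'\tau^2+a_1^2x^2\tau^3+O(x^3),\qquad\tfrac12y'=a_1x+\tfrac32a_2x^2+\tfrac74a_3x^{5/2}.
\]
The points $x\dn$ and $x\up$ correspond to $\tau=-(1-\rho)t$ and $\tau=\rho t$. Equation~\eqref{eq:balance} becomes $t-a_1(2r-1)xt^2=S_0+xS_1+O(x^2)$, and hence
\[
t=S_0+x\big(S_1+a_1(2r-1)S_0^2\big)+O(x^2).
\]
We now average with weights $\rho$ and $1-\rho$. For $\phi$ we get
\[
\rho\,\phi(x\dn)+(1-\rho)\phi(x\up)=\phi(x)+\rho(1-\rho)\big(-\tfrac12y't^2+a_1^2(2r-1)x^2t^3\big)+O(x^3),
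\]
where $\rho(1-\rho)=q-(2r-1)x+O(x^2)$. For $h$ we get
\[
\rho\,h(v^+,x\dn)+(1-\rho)h(v^-,x\up)=r\,h(v^+,x)+(1-r)h(v^-,x)+xS_0+x^2S_1(1-a_1qS_0)+O(x^3).
\]
Adding the two and substituting for $t$ gives
\[
\T U(v,x)=\phi(x)+r\,h(v^+,x)+(1-r)h(v^-,x)+w(v)+xR_1+x^2R_2+x^{5/2}R_3+O(x^3).
\]
The claim follows from~\eqref{eq:refined}, since $\lambda_0=\lambda_1=\lambda_2=0$.

\medskip
Fix a small $\eps_0>0$ such that $U$ is defined on $(0,2\eps_0]$ and, for $x\le\eps_0$, the balanced bid is at most $x/2$ and the error in the claim is at most $\frac12|\lambda_3|x^{5/2}$. Let $\eps<\eps_0/2$.

\medskip\noindent{\bf Max's strategy.}
Max keeps a virtual ratio $r+x_n$ with $x_0=\eps$. While $x_n\le\eps_0$, he makes the balanced bid and moves to $v^+$ if he wins. Then $x_n$ stays in $(0,2\eps_0]$, and by the claim $E_n+U(v_n,x_n)$ does not decrease. As $U$ is bounded above on this range, $E_n\ge U(v_0,\eps)-O(1)$. If $x_n$ ever exceeds $\eps_0$, he switches to the strategy of Lemma~\ref{lem:crude} with $p=r$, and loses at most a further constant. By~\eqref{eq:U}, this proves the upper bound on the credit.

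\medskip\noindent{\bf Min's strategy.}
Min first sets aside a slush fund, so that Max's ratio computed without the fund is $r+x_0$ with $x_0=\eps+\eps^2$. Let $s>0$ be the fund's share of the initial total. Note that $U(v_0,x_0)=U(v_0,\eps)+O(1)$. Ignoring the fund, she keeps a virtual ratio $r+x_n$, makes the balanced bid, and moves to $v^-$ if she wins. While $x_n\le\eps_0$, the quantity $E_n+U(v_n,x_n)$ decreases by at least $\frac12|\lambda_3|x_n^{5/2}$ per round. She continues as long as $sr/2\le x_n\le\eps_0$. There are three cases.

If $x_n$ rises above $\eps_0$, then at that moment $U(v_n,x_n)=O(1)$, so $E_n\le U(v_0,\eps)+O(1)$. If $x_n$ stays in the interval forever, then $E_n\to-\infty$. Finally, suppose that $x_n$ drops below $sr/2$. The fund's share of the total has not decreased, so Max's real ratio is at most $(1-s)(r+x_n)<r$. Min now switches to the dual of Lemma~\ref{lem:crude}, with $p$ strictly between this ratio and $r$. Since $f(p)<0$, again $E_n\to-\infty$. In all cases~\eqref{eq:U} gives the lower bound.
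\end{proof}

\begin{example}\label{ex:credit}
In the game of Example~\ref{ex:two}, a potential for $r$ is $h_0=(0,r,1+r)$. Its strengths are $S_0=(r,1+r,1+r)$, there are no ties, and the stationary distribution is $\pi=(1-r,r(1-r),r^2)$. For $r=\frac12$ we get $\mu=1$ and $\sigma^2=\frac5{16}$, so $\kappa=\frac5{16}$. Then $R_1=(\frac3{10},-\frac3{10},-\frac3{10})$ and $h_1=(0,-\frac35,-\frac35)$, so $S_1=-\frac35$ at all vertices. Averaging $R_2$ gives $\lambda_2=\frac{21}{25}-\frac{15}{32}a_2$. Thus $a_2=\frac{224}{125}$ and $\kappa'=-\frac7{40}$.\qed
\end{example}

\begin{remark}{\bf Threshold ratios.}
Suppose $f(r)=0$, and consider the energy game in which Max must keep $k+E_n$ positive. Inverting Theorem~\ref{thm:credit}, the ratio that he needs is
\[
r+\frac\kappa k+\frac{\kappa\kappa'\ln k}{k^2}+O(k^{-2}).
\]
Take the graph with two vertices of weights $\pm1$ and all four edges. Then $r=\frac12$, $S_0=2$, $\kappa=\frac12$, and $\kappa'=0$. This agrees with the exact threshold $\frac{k+2}{2k+2}$ of~\cite{LLPSU99}, as stated in~\cite{AHI18}.
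\end{remark}

\section{Finite-Horizon Poorman Games}
We turn to $\Val_n(v,r)-nf(r)$. Our guesses now have slope of order $n$ in the ratio, so balanced bids are $O(1/n)$.

\subsection{Typical ratios: a logarithmic error}\label{sec:log}

\begin{theorem}\label{thm:log}
There are a finite set $Z$ and a function $c$, rational on each component of $(0,1)\setminus Z$, such that for every $r\in(0,1)\setminus Z$ and every $v$,
\[
\Val_n(v,r)=nf(r)+c(r)\ln n+O(1).
\]
On each component there are a potential that is rational in $r$, with strengths $S(u,r)$, and a stationary distribution $\pi_r$ of optimal play in $\RT^r(\G)$, for which
\begin{equation}\label{eq:c}
c(r)=-\frac{r(1-r)}2\sum_{u\in V}\pi_r(u)\,\frac{\partial}{\partial r}\frac{S(u,r)^2}{f'(r)} .
\end{equation}
\end{theorem}
\begin{proof}
For $r_0\in[0,1)$, order the field $\KK=\Real(p)$ of rational functions by their signs just to the right of $r_0$. Lemma~\ref{lem:exist} with $d=0$ shows that $f$ agrees there with an element of $\KK$. This element is not constant, since $f$ is strictly increasing. Apply the lemma again, with $d=1$ and
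\[
R_1(S)=-\frac{p(1-p)}2\Big(\frac{S^2}{f'}\Big)'=p(1-p)\Big(\frac{f''S^2}{2f'^2}-\frac{SS'}{f'}\Big).
\]
We obtain a refined potential $(h,g)$ with value $(f,c)$. On a short open interval $I$ to the right of $r_0$, these functions have no poles, $f'>0$, and every nonzero difference $h(u)-h(u')$ or $g(u)-g(u')$ has the sign that it has in $\KK$. The same construction works to the left of each $r_0\in(0,1]$. By compactness, finitely many such intervals cover $(0,1)$ up to finitely many points. Let $Z$ consist of these points and the endpoints of the intervals. Averaging level $1$ of~\eqref{eq:refined} gives~\eqref{eq:c}.

Now fix $r$ in such an interval $I$. Let $F(\rho)=f(\rho)-(\rho-r)^4$, and choose $\delta>0$ such that $J=[r-2\delta,r+2\delta]\subset I$ and $F'>0$ on $J$. Our guess is
\[
U_n(v,\rho)=nF(\rho)+c(r)\ln n+h(v,\rho)+g(v,r)/n.
\]
For large $n$, the successors $v^\pm$ optimize $U_n(\cdot,\rho)$ for all $\rho\in J$. Let $|\rho-r|\le\delta$. By~\eqref{eq:balance}, the balanced bid is $\beta=S(v,\rho)/(nF'(\rho))+O(n^{-2})$. In~\eqref{eq:step}, the curvature term and the effect of evaluating $h$ at $\rho\dn,\rho\up$ instead of $\rho$ add up to
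\[
\rho(1-\rho)\Big(\tfrac12nF''(\rho)\beta^2-\beta\,\partial_\rho S(v,\rho)\Big)+O(n^{-2})=\frac{R_1(S(v))|_{p=r}}n+O\Big(\frac{|\rho-r|}n+\frac1{n^2}\Big).
\]
Use level $0$ of~\eqref{eq:refined} at $p=\rho$ and level $1$ at $p=r$. This gives $\T U_n=U_n+f(\rho)+c(r)/n$, up to the same error. On the other hand, $U_{n+1}=U_n+F(\rho)+c(r)/n+O(n^{-2})$. So for a constant $C$,
\[
\T U_n-U_{n+1}=(\rho-r)^4+O\Big(\frac{|\rho-r|}n+\frac1{n^2}\Big)\ge-Cn^{-4/3}.
\]

Take a large $n_0$ and an $M_{n_0}\ge0$ with $\Val_{n_0}\ge U_{n_0}-M_{n_0}$ on $V\times J$. Let $M_{n+1}=M_n+Cn^{-4/3}$. We show by induction that $\Val_n\ge U_n-M_n$ on $V\times J$. For $|\rho-r|\le\delta$, the step follows from Lemma~\ref{lem:sandwich}. For $\delta\le|\rho-r|\le2\delta$, it follows from Lemma~\ref{lem:uniform}, because $F\le f-\delta^4$ there. The sequence $M_n$ is bounded, so $\rho=r$ gives the lower bound. The upper bound is proved in the same way, with $F=f+(\rho-r)^4$ and the inequalities reversed.
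\end{proof}

\begin{example}\label{ex:log}
In the game of Example~\ref{ex:two} we have $f'(r)=2r$. The function $S^2/f'$ is $r/2$ at $u_0$, and it is $(1+r)^2/(2r)$ at $u_1$ and $u_2$. So~\eqref{eq:c} gives $c(r)=-\frac{r(1-r)}2\big(\frac{1-r}2+\frac r2(1-r^{-2})\big)=\frac14(1-r)^2$. There are no ties or poles, so this holds for all $r\in(0,1)$.\qed
\end{example}

\subsection{Corners: a square-root error}
Near a corner of $f$, the values are described by a smooth profile in a window of width $1/\sqrt n$. Fix $r\in(0,1)$. Let $\mu_L=f'(r-)$, $\mu_R=f'(r+)$, and $\ell(x)=H(x,0)$. Thus $\ell(x)=\mu_Lx$ for $x\le0$ and $\ell(x)=\mu_Rx$ for $x\ge0$.

\begin{lemma}\label{lem:ode}
The equation
\begin{equation}\label{eq:ode}
\frac{\psi+x\psi'}2=H\Big(x,\frac{\psi''}{2\psi'^2}\Big)
\end{equation}
has a solution $\psi\in C^2(\Real)$ such that $\psi'$ lies between $\mu_L$ and $\mu_R$, and $\psi-\ell$ and $\psi''$ are bounded. Moreover, $\psi(0)$ has the sign of $\mu_R-\mu_L$.
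\end{lemma}
\begin{proof}
Let $\Delta=\mu_R-\mu_L$. If $\Delta=0$, take $\psi=\ell$. We treat $\Delta>0$. For $\Delta<0$, the same argument applies to the negatives of the functions $e$ and $z$ below.

Let $G(x,\cdot)$ be the inverse of $H(x,\cdot)$. By Lemma~\ref{lem:slopes}, $G$ is Lipschitz and $G(x,y)/(y-\ell(x))$ lies between two positive constants. Let $[t]$ be the point of $[\mu_L,\mu_R]$ closest to $t$, and consider
\[
\psi''=2[\psi']^2\,G\big(x,(\psi+x\psi')/2\big).
\]
The right side is locally Lipschitz and grows linearly in $(\psi,\psi')$. So solutions are global and depend continuously on their initial data.

Put $e=\psi-\ell$ and $z=(\psi+x\psi')/2-\ell=(e+xe')/2$. At $0$, the function $z$ is continuous and $e'$ drops by $\Delta$. Elsewhere,
\[
(e')'=kz,\qquad z'=e'+\tfrac12xkz,
\]
where $k=k(x)$ lies between positive constants $k_1$ and $k_2$. This linear system has positive off-diagonal coefficients. So on either half-line, if $e'$ and $z$ are nonnegative and not both zero at some point, then both are positive to its right. The same holds with the signs reversed.

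Fix $N>1$, and start at $-N$ with $e=s$ and $e'=s/N$, so that $z(-N)=0$. For $s=0$, the function $e$ vanishes up to $0$, where $e'$ becomes negative, and so $z(N)<0$. For $s>N\Delta$, the derivative $e'$ is still positive after the drop, and so $z(N)>0$. Hence $z(N)=0$ for some $s>0$.

For this solution, $e$, $e'$, and $z$ are positive on $(-N,0)$, and $z(0)>0$. On $(0,N)$ we have $e'<0<z$. Otherwise, $e'$ and $z$ would at some point have the same weak sign. They cannot vanish together, by uniqueness for the linear system, so we would get $z(N)\neq0$. It follows that on $[-N,N]$ the function $\psi$ is convex, $\mu_L\le\psi'\le\mu_R$, and $0\le2z\le e\le e(0)$. In particular $\psi$ solves~\eqref{eq:ode} there. Also,
\[
\tfrac12k_1e(1)=k_1\int_0^1z\le\int_0^1\psi''\le\Delta,
\]
so $e(0)\le\Delta+2\Delta/k_1$. Thus $e$, $\psi'$, and $\psi''$ are bounded independently of $N$. Let $N\to\infty$ along a sequence on which $(\psi(0),\psi'(0))$ converges. The limit is a solution on $\Real$ with the same bounds. Finally, $\psi\ge\ell$ and $\psi$ is differentiable at the convex corner of $\ell$, so $\psi(0)>0$.
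\end{proof}

\begin{theorem}\label{thm:sqrt}
For every $r\in(0,1)$ and every $v$, with $\psi$ as in Lemma~\ref{lem:ode},
\[
\Val_n(v,r)=nf(r)+\psi(0)\sqrt n+o(\sqrt n).
\]
The coefficient $\psi(0)$ has the sign of $f'(r+)-f'(r-)$. In particular, it vanishes iff $f$ is differentiable at~$r$.
\end{theorem}
\begin{proof}
Assume $f(r)=0$. We prove the lower bound; the upper bound follows by reversing the inequalities and the signs of the perturbations. By homogeneity of $H$, the function $\Psi(t,x)=\sqrt t\,\psi(x\sqrt t)$ satisfies $\Psi_t=H\big(x,\Psi_{xx}/(2\Psi_x^2)\big)$ for $t>0$. For $(t,x)\in[0,1]\times\Real$, let
\[
u(t,x)=\liminf\ N^{-1/2}\min_v\Val_n(v,r+x'/\sqrt N),
\]
where $N\to\infty$, $n\le N$, and $(n/N,x')\to(t,x)$. The function $u$ is lower semicontinuous. By Lemma~\ref{lem:uniform} it is within $\Lambda\sqrt t$ of $t\ell(x)$, so $|u-\Psi|\le C\sqrt t$ for a constant $C$.

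Suppose that $u(1,0)\le\psi(0)-3\delta$ for some $\delta>0$. For $0<\delta'\le\delta$, let
\[
\Phi(t,x)=\Psi(t,x)-\delta t-\delta'\sqrt{1+x^2}.
\]
Then $u-\Phi$ attains its minimum at some point $(t^*,x^*)$. The minimum is at most $-\delta$, so $t^*\ge(\delta/C)^2$. In the range $(\delta/C)^2\le t\le1$, the derivative $\Psi_x$ is bounded away from $0$ and $\Psi_{xx}$ is bounded. So for $\delta'$ small enough, throughout this range,
\begin{equation}\label{eq:strict}
\Phi_x>0\qquad\text{and}\qquad H\big(x,\Phi_{xx}/(2\Phi_x^2)\big)\ge\Phi_t+\delta/2 .
\end{equation}
Subtract $(t-t^*)^2+(x-x^*)^4$ from $\Phi$. This makes the minimizer unique and preserves~\eqref{eq:strict} at $(t^*,x^*)$. Let $Q$ be a compact neighborhood of $(t^*,x^*)$ in $(0,1]\times\Real$ on which $\Phi_x>0$.

Let $a=x^*$, let $b$ be the value of $\Phi_{xx}/(2\Phi_x^2)$ at $(t^*,x^*)$, and let $(h_0,h_1)$ be a refined potential for $H(a,b)$. For each $N$, define
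\[
U_n(v,r+x/\sqrt N)=\sqrt N\,\Phi(n/N,x)+h_0(v)+h_1(v)/\sqrt N .
\]
Let $m_N$ be the infimum of $\Val_n-U_n$ over all vertices and all $(n/N,x)\in Q$. Choose a time $n+1$, a vertex $v$, and a ratio $\rho=r+x/\sqrt N$ that attain it up to $1/N$. Along a suitable sequence of $N$, we have $\limsup m_N/\sqrt N\le(u-\Phi)(t^*,x^*)$. Every accumulation point of the chosen pairs $((n+1)/N,x)$ then minimizes $u-\Phi$, so these pairs converge to $(t^*,x^*)$.

By~\eqref{eq:balance}, the balanced bid for $U_n$ at $(v,\rho)$ is $\beta=(S_0(v)+o(1))/(N\Phi_x(t^*,x^*))$. So the curvature term is $(bqS_0(v)^2+o(1))/\sqrt N$. Replacing the weight $r$ by $\rho$ in the average of $h_0$ adds $(aS_0(v)+o(1))/\sqrt N$. By~\eqref{eq:step}, \eqref{eq:refined}, and~\eqref{eq:strict},
\[
\T U_n(v,\rho)=U_n(v,\rho)+\frac{H(a,b)+o(1)}{\sqrt N}\ge U_{n+1}(v,\rho)+\frac{\delta/2+o(1)}{\sqrt N}.
\]
For large $N$, the ratios $\rho\dn$ and $\rho\up$ at time $n$ correspond to points of $Q$. Lemma~\ref{lem:sandwich} now shows that $\Val_{n+1}-U_{n+1}$ at $(v,\rho)$ is at least $m_N+(\delta/2+o(1))/\sqrt N$. This exceeds $m_N+1/N$, a contradiction.
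\end{proof}

\begin{example}\label{ex:corner}
Corners occur, so the order $\sqrt n$ in Lemma~\ref{lem:uniform} cannot be improved. For $t\in(0,1)$, take a root with two children $a$ and $b$, all of weight $0$. Give $a$ two leaves of weights $1-t$ and $-t$, and give $b$ one leaf of weight $0$. All leaves lead back to the root. Writing $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, we have
\[
3f(p)=p\,(p-t)_+-(1-p)(p-t)_- .
\]
So $f'(t+)-f'(t-)=(2t-1)/3$. At ratio $t$, Max gains $\Theta(\sqrt n)$ over the random-turn game if $t>\frac12$, and loses $\Theta(\sqrt n)$ if $t<\frac12$.\qed
\end{example}

\subsection{The remaining ratios: a sixth-root error}
Suppose that $f$ is differentiable at $r$. It can still happen that different potentials are needed on the two sides of $r$, and that each switch between them costs a constant amount of energy. Intuitively, the ratio behaves like a random walk with steps of size $1/n$. If Max switches only after crossing a band of width $z$, then he switches about $1/(z\sqrt n)$ times. He also spends about $zn^{3/2}$ rounds in the band and loses about $z$ in each. The best width is $z=n^{-2/3}$, for a total cost of $n^{1/6}$. The next two theorems confirm this intuition.

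\begin{theorem}\label{thm:sixth}
If $f$ is differentiable at $r\in(0,1)$, then $\Val_n(v,r)=nf(r)+O(n^{1/6})$.
\end{theorem}
\begin{proof}
Assume $f(r)=0$, and write $\mu=f'(r)$ and $\rho=r+x$. By duality it suffices to prove the lower bound. Take refined potentials $(h_0^R,h_1^R)$ for $H(1,0)$ and $(h_0^L,h_1^L)$ for $H(-1,0)$. Put $h^R=h_0^R+x_+h_1^R$ and $h^L=h_0^L+x_-h_1^L$; both are Lipschitz in $x$. By~\eqref{eq:first}, $D_\rho h^R=\mu x+O(x^2)$ for small $x\ge0$, and $D_\rho h^L=\mu x+O(x^2)$ for small $x\le0$. For $x\le0$ we have $D_\rho h^R(v)=xS(v)$, where $S$ denotes the strengths of $h_0^R$.

We choose a large constant $A$, then a large constant $K$, then a small $\delta>0$, and we consider only large $n$. Let $z_n=n^{-2/3}$, and define
\begin{align*}
U_n^R&=n(\mu x-Ax^2)+Kn^{1/6}\arctan(x\sqrt n)+An^2x_-^3+h^R&&\text{for }x\in[-2z_n,2\delta],\\
U_n^L&=n(\mu x-Ax^2)-Kn^{1/6}\arctan(x\sqrt n)-K+h^L&&\text{for }x\in[-2\delta,z_n].
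\end{align*}
In each line, let $\phi$ be the sum of all terms but the last. Then $\mu n/2\le\phi'\le2\mu n$. We have $\phi''=6An^2x_-+O(n^{7/6})$ in the first line and $\phi''=O(n^{7/6})$ in the second. In both lines, $U_{n+1}-U_n=\mu x-Ax^2+O(n^{-5/6})$.

\medskip\noindent{\bf Claim:} $\T U_n\ge U_{n+1}-O(n^{-5/6})$ holds for $U^R$ on $[-z_{n+1},\delta]$ and for $U^L$ on $[-\delta,0]$.

\smallskip
By~\eqref{eq:step}, $\T U_n-U_n$ equals $D_\rho h$ plus the curvature term, up to $O(1/n)$. For $U^L$, and for $U^R$ with $x\ge0$, the curvature term is at least $-O(n^{-5/6})$ and $D_\rho h\ge\mu x-Ax^2$, as required. Consider $U^R$ with $x<0$. By~\eqref{eq:balance}, $\beta\ge S(v)/(2\mu n)-O(n^{-2})$. So the curvature term is at least
\[
\frac{3A\rho(1-\rho)}{4\mu^2}\,|x|\,S(v)^2-O(n^{-5/6})\ \ge\ |x|\,S(v)-O(n^{-5/6}),
\]
because $A$ is large and $S$ takes finitely many values. This cancels $D_\rho h^R(v)=-|x|S(v)$. As $\mu x-Ax^2\le0$, the claim follows.

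\medskip
Next we compare the two guesses where they overlap:
\[
U_n^R-U_n^L=2Kn^{1/6}\arctan(x\sqrt n)+K+An^2x_-^3+h^R-h^L .
\]
On $[0,z_n]$ this is at least $K+h^R-h^L\ge0$. On $[-2z_n,-z_n]$ it is at most $-K+o(1)+8A+h^R-h^L\le0$.

We show by induction that $\Val_n\ge U_n^R-M_n$ and $\Val_n\ge U_n^L-M_n$ on the respective domains, where $M_n\ge0$ and $M_{n+1}=M_n+O(n^{-5/6})$. The base case holds for a large enough constant. At time $n+1$, Lemma~\ref{lem:sandwich} and the claim give the first bound on $[-z_{n+1},\delta]$ and the second on $[-\delta,0]$. The comparison then gives the first bound on $[-2z_{n+1},-z_{n+1}]$ and the second on $[0,z_{n+1}]$. For $\delta\le|x|\le2\delta$ we use Lemma~\ref{lem:uniform} and $f(r+x)\ge\mu x-(A-1)x^2$. Taking $x=0$ completes the proof, since $M_n=O(n^{1/6})$.
\end{proof}

\begin{theorem}\label{thm:tight}
There is a strongly-connected game with a vertex $v$ such that $f$ is differentiable at $r=\frac13$ and $\Val_n(v,r)=nf(r)-\Theta(n^{1/6})$.
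\end{theorem}
\begin{proof}
Take two copies of the game of Example~\ref{ex:corner} with $t=\frac13$. Multiply the weights of copy $m\in\{1,2\}$ by $3m$, so that the leaves below its vertex $a$ have weights $2m$ and $-m$. Add a third leaf below $a$, the {\em exit}. It has weight $2m-1$ and leads to the root of the other copy. Write $\rho=\frac13+x$, $s_1=-1$, and $s_2=1$.

\medskip\noindent{\bf The random-turn game.}
Let $\chi(y)=\rho y_+-(1-\rho)y_-$. For small $|x|$, both slopes of $\chi$ lie in $[\frac14,1]$. Without exits, a pass of three rounds through copy $m$ is worth
\[
F_m(x)=\chi(3mx)=2x-m(s_mx)_-+3m\,x|x|.
\]
We claim that $3f(\rho)=\max(F_1(x),F_2(x))$ for small $|x|$. Min holds every pass to this amount by ignoring the exits. For Max, attach a bonus of $\frac32$ to being in the copy with the larger $F_m$. In that copy, the exit is then worth $2m-\frac52\in[-m,2m]$ and changes nothing. In the other copy it is worth $2m+\frac12$, which raises the worth of a pass by at least $\rho/8$. For small $|x|$ this exceeds $|F_1-F_2|$, and the claim follows. Hence $3f(\rho)=2x+O(x^2)$, so $f$ is differentiable at $\frac13$ and $f(\frac13)=0$.

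\medskip\noindent{\bf The guess.}
Fix a convex $C^2$ function $j$ with $j(\xi)=\xi$ for $\xi\ge-1$ and $j(\xi)=-\xi-3$ for $\xi\le-2$. Then $j\ge-2$ and $|\xi|-3\le j(\xi)\le|\xi|$. Let $\theta=\frac1{48}$, let $\eta>0$ be a small constant, and define
\[
y=y_n(x)=n^{-1/6}j(n^{2/3}s_mx),\qquad\phi_n^m(x)=n(2x+7x^2)+\eta n^{1/6}\big(1-\theta-e^{-y}\big).
\]
For a small $\delta>0$, for $|x|\le2\delta$, and for large $n$, we have $n\le(\phi_n^m)'\le3n$ and $|\phi_n^1-\phi_n^2|\le4\eta\le1$. Also,
\begin{equation}\label{eq:second}
(\phi_n^m)''=14n+\eta e^{-y}\big(n^{4/3}j''-n^{7/6}j'^2\big).
\end{equation}
Treating $n$ as a real variable, $\partial_ny=y/(2n)+O(n^{-7/6})$. So the derivative in $n$ of the last term of $\phi_n^m$ is
\[
\eta n^{-5/6}\Big(\tfrac16(1-\theta-e^{-y})+\big(\tfrac y2+o(1)\big)e^{-y}\Big).
\]
We have $y\ge-2n^{-1/6}$, and $1-\theta-e^{-y}\ge-2\theta e^{-y}$ for $y\ge0$. Therefore
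\begin{equation}\label{eq:time}
\phi_{n+1}^m-\phi_n^m\ge2x+7x^2-\theta\eta n^{-5/6}e^{-y}.
\end{equation}

\medskip\noindent{\bf The induction.}
We show that $\Val_{3n}\le\phi_n^m+M_n$ at the root of copy $m$ for $|x|\le2\delta$, where $M_n\ge0$ and $M_{n+1}=M_n+O(1/n)$. We start from a large $n$ and a large enough constant. For $\delta\le|x|\le2\delta$ the bound follows from Lemma~\ref{lem:uniform}, since $3f(\rho)\le2x+6x^2$.

Let $|x|\le\delta$ and $\phi=\phi_n^m$. We apply Lemma~\ref{lem:sandwich} at the leaves, then at $a$ and $b$, and then at the root. All points $x'$ that arise are within $O(1/n)$ of $x$. We omit the additive term $M_n$. Since $|\phi_n^1-\phi_n^2|\le1$, every leaf below $a$, including the exit, has value at most $2m+\phi$. One of them has value at most $-m+\phi$. The bid that balances these two bounds lies in $[1/n,6/n]$. By~\eqref{eq:step}, the value at $a$ is at most $\phi(x')+3mx'+Q$, where $Q$ is the supremum of the corresponding curvature term over the points $x'$. The value at $b$ is at most $\phi(x')$. Applying~\eqref{eq:step} at the root, and denoting its curvature term by $Q'$, we get
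\[
\Val_{3n+3}\le\phi(x)+\chi(3mx+Q)+Q'+O(1/n).
\]

Let $z=n^{-2/3}$. Suppose first that $s_mx\in[-3z,-z/2]$. By~\eqref{eq:second}, both $Q$ and $Q'$ are at most $C\eta z+O(1/n)$, where $C$ does not depend on $\eta$. Moreover, $F_m(x)\le2x+6x^2-z/2$. For small $\eta$ the bound is thus at most $\phi(x)+2x+6x^2-z/4$, which is at most $\phi_{n+1}^m(x)$ by~\eqref{eq:time}.

Otherwise, $j''=0$ and $j'^2=1$ at all relevant points, and $y$ varies among them by $o(1)$. Since $\frac12\rho(1-\rho)>\frac1{10}$, equation~\eqref{eq:second} gives
\[
Q\le-\tfrac1{12}\eta n^{-5/6}e^{-y}+O(1/n)\qquad\text{and}\qquad Q'\le O(1/n).
\]
The slopes of $\chi$ are at least $\frac14$, so the bound is at most $\phi(x)+2x+6x^2-\theta\eta n^{-5/6}e^{-y}+O(1/n)$. By~\eqref{eq:time}, this is at most $\phi_{n+1}^m(x)+O(1/n)$, which completes the induction.

At $x=0$ we obtain $\Val_{3n}\le-\theta\eta n^{1/6}+O(\ln n)$ at both roots. One more round changes the value by at most $W$, so a bound of this form holds for all horizons. Theorem~\ref{thm:sixth} gives the matching lower bound.
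\end{proof}

\section{Discussion}
The theorem of~\cite{AHI18} identifies the linear term in the value of a strongly-connected poorman game. We have shown that the random-turn game also determines the next terms, through the strengths of its vertices. For the credit, the expansion is complete up to an additive constant, for every game and every ratio in $(0,1)$. For $n$-round values it is equally complete outside a finite set of ratios, and at the corners of $f$ we have the exact leading term of the error.

One case is settled only in the worst-case sense. At the finitely many exceptional ratios where $f$ is differentiable, the bound $O(n^{1/6})$ is optimal over all games, but we do not determine the order of the error in a given game. In particular, we do not know whether orders strictly between $\ln n$ and $n^{1/6}$ occur. It would also be interesting to find the error terms for graphs that are not strongly connected, and for the taxman and all-pay rules. Lemma~\ref{lem:exist} allows arbitrary rewards and may be of use there.

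\end{document}
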